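\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remar}[theo]{Remark}

\newcommand{\K}{K\"{a}hler}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Av}{\mathcal{M}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{On the number of homothetic balanced metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem, posed by Arezzo, Loi and Zuddas, of counting the balanced metrics
homothetic to a given one. We prove that in every dimension and for every $N$ there is a smooth
projective hypersurface whose induced metric $g$ has exactly the balanced multiples
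$g,2g,\dots,Ng$. Its degree can be taken of order $N^2$, and this order is optimal. In large
dimension a degree of order $N$ suffices, which gives Fano and Calabi--Yau examples. On the
other hand, the number of balanced multiples is bounded on a fixed polarized manifold with
discrete automorphism group, if it carries a constant scalar curvature metric with a
non-constant Tian--Yau--Zelditch coefficient.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Tian \cite{ti}, a polarized \K\ metric $g$ on a compact complex manifold is the
limit of the normalized Fubini--Study metrics given by the powers of the polarization. The error
at the $k$-th step is measured by the Kempf distortion function $T_{kg}$, whose asymptotic
(TYZ) expansion was studied by Zelditch \cite{ze} and Lu \cite{lu}. When $T_{kg}$ is constant
the approximation is exact, and $kg$ is balanced in the sense of Donaldson \cite{do}. A balanced
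metric is unique in its class up to isometry \cite{al}. Asking that several multiples of one
metric be balanced is therefore a strongly overdetermined problem. It is the finite version of
the regularity condition in the quantization theory of Cahen, Gutt and Rawnsley \cite{cgr}.

More precisely, let $(M,L)$ be a polarized manifold and let $\B(L)$ be the set of balanced
metrics polarized by some power of $L$. For a polarized metric $g$ put
$$\B_g=\{kg \ | \ k\geq 1 \mbox{ is an integer and } kg \mbox{ is balanced}\}.$$
This set is infinite for the invariant metrics of a flag manifold. Arezzo, Loi and Zuddas
\cite{alz} conjectured that it is finite whenever $g$ is not homogeneous. They proved
finiteness when $c_1(L)$ contains a non-positive \K--Einstein metric, and for the anticanonical
polarization of non-homogeneous toric \K--Einstein manifolds of dimension $\leq 4$. Their
argument rests on the fact that these \K--Einstein metrics are not projectively induced, which
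has recently been extended to all non-homogeneous toric manifolds by Huang \cite{hu} and to all
non-homogeneous surfaces by Caib\u{a}r and Loi \cite{cl}. These results say nothing about the
size of $\B_g$, and the following is raised in \cite{alz}.

\vskip 0.3cm
\noindent
{\bf Problem:} Determine $\sharp\B_{g_B}$, and decide whether it stays bounded as $g_B$ ranges
over $\B(L)$.
\vskip 0.3cm

The evident way of producing several balanced multiples is by symmetry. For instance, $g$ and
$2g$ are balanced on the Klein quartic, because its automorphism group acts irreducibly on
linear and on quadratic forms. This method stops early: a finite group is never irreducible on
the forms of degree $k\geq 6$ in two or more variables \cite{gt}. One could thus expect that a
fixed number of balanced multiples already forces homogeneity. Our first result shows that this
is false, and that every positive integer occurs as $\sharp\B_g$ in every dimension. A smooth
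hypersurface of $\C P^{n+1}$ will always be polarized by $\mathcal O(1)$ and endowed with the
restriction $g$ of the Fubini--Study metric.

\begin{theo}\label{main1}
For every $n\geq 1$ there are constants $c_n,C_n>0$ such that the following holds for all
$N\geq 1$.
\begin{enumerate}
\item For every $d\geq C_nN^2$ there is a smooth hypersurface $M\subset\C P^{n+1}$ of degree
$d$ with
$$\B_g=\{g,2g,\dots,Ng\}.$$
\item If $Ng$ is balanced on a smooth hypersurface $M\subset \C P^{n+1}$ of degree $d>N$, then
$g,2g,\dots,Ng$ are all balanced and $d\geq c_nN^2$.
\end{enumerate}
\end{theo}

Hence, for large $d$, the longest string $g,2g,\dots,Ng$ of balanced metrics on a hypersurface
of degree $d$ has length of order exactly $\sqrt d$ (for the upper bound apply (2) to
$\min(N,d-1)$).

For large $N$ these manifolds are of general type, and so are very far from flag manifolds. Our
second result shows that the sign of the first Chern class is not an obstruction.

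\begin{theo}\label{main2}
There is an absolute constant $C$ such that, whenever $N\geq1$ and $\min(n,d)\geq CN$, there is
a smooth hypersurface $M\subset\C P^{n+1}$ of degree $d$ with $\B_g=\{g,2g,\dots,Ng\}$. In
particular, every positive integer occurs as $\sharp\B_g$ on a Fano manifold of Picard number
one and on a Calabi--Yau manifold.
\end{theo}

In both theorems the manifold changes with $N$. On a fixed manifold with a constant scalar
curvature \K\ (cscK) metric the behaviour is the opposite one. The finiteness criterion of
\cite[Lemma 2.5(2)]{alz} can be made uniform as follows.

\begin{theo}\label{main3}
Let $(M,L)$ be a polarized manifold with $\Aut(M,L)/\C^*$ discrete. Assume that $c_1(L)$
contains a cscK metric whose TYZ coefficients are not all constant. Then $\sharp\B_{g_B}$ is
bounded on $\B(L)$, and $\B_{g_B}=\{g_B\}$ whenever $g_B$ is polarized by a sufficiently large
power of $L$.
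\end{theo}

We stress that the conjecture of \cite{alz} is not settled here. Theorems \ref{main1} and
\ref{main2} show that its hypothesis cannot be replaced by any fixed finite number of balanced
multiples, even among plane curves or among Fano manifolds.

The starting point of the proofs is that, for $k<d$, the metric $kg$ is balanced exactly when
the volume measure of $M$ is a projective $k$-design, in the spirit of \cite{dgs}. For $n=0$ a
hypersurface is a set of $d$ points on the two-sphere. There the lower bound $d\geq cN^2$ for
$N$-designs is due to Delsarte, Goethals and Seidel \cite{dgs}, and its optimality, conjectured
by Korevaar and Meyers, is a case of the theorem of Bondarenko, Radchenko and Viazovska
\cite{brv}. Theorem \ref{main1} extends both facts to complex hypersurfaces (see \cite{eg} for
the analogous question on real curves). From \cite{brv} we borrow the use of Brouwer's theorem
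on a ball of test polynomials. Instead of moving points we move the equation of $M$. In fixed
dimension this is a sum of peak sections over a net, as in \cite{dosymp}. In large dimension it
is a Gaussian polynomial, controlled by concentration of measure as in \cite{sz}.

\vskip 0.3cm
Section \ref{secprel} translates the balanced condition into an equation on $\log|f|^2$, where
$f$ defines $M$. Section \ref{secsmooth} shows how to pass from possibly singular solutions to
smooth ones having no unwanted balanced multiples. Theorems \ref{main1}, \ref{main2} and
\ref{main3} are proved in Sections \ref{sec1}, \ref{sec2} and \ref{sec3}.

\section{Balanced metrics on hypersurfaces}\label{secprel}

Let $g$ be a \K\ metric on a compact $n$-dimensional manifold $M$, polarized by $L$, with \K\
form $\omega$. Choose a hermitian metric on $L$ with curvature $\omega$. If $\{t_j\}$ is an
orthonormal basis of $H^0(L^k)$ for the $L^2$-product defined by $\omega^n/n!$, the distortion
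function is $T_{kg}=\sum_j|t_j|^2$. The metric $kg$ is {\em balanced} if $T_{kg}$ is a positive
constant.

Until the end of Section \ref{sec2} we write $m=n+1\geq2$. Points of $\C P^m$ are represented
by unit vectors, and integrals and $L^q$-norms without further indication refer to the
invariant probability measure $\mu$ on $\C P^m$. Let $S_k$ be the space of homogeneous
polynomials of degree $k$ on $\C^{m+1}$ (zero if $k<0$), and let $s_k=\binom{m+k}{k}$ be its
dimension. We give $S_k$ the scalar product
$$(f,h)=s_k\int f\bar h,$$
whose reproducing kernel is $\langle x,y\rangle^k$. Let $U_d\subset S_d$ be the set of
polynomials with no critical point in $\C^{m+1}\setminus\{0\}$. It is open, dense and
connected, and its elements $f$ define the smooth hypersurfaces $M_f$ of degree $d$.

Let $E_0,E_1,\dots$ be the real eigenspaces of the Laplacian $\Delta$ of $\C P^m$. Their
complexifications are pairwise inequivalent irreducible representations of $U(m+1)$. The real
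span of the functions $|t|^2$, $t\in S_k$, is $E_0\oplus\dots\oplus E_k$ and has dimension
$s_k^2$. Put $W_k=E_1\oplus\dots\oplus E_k$, let $\pi_k:L^1\to W_k$ be the orthogonal
projection, and define
$$G_k:S_d\setminus\{0\}\to W_k,\qquad G_k(f)=\pi_k\log|f|^2 .$$
Notice that
\begin{equation}\label{add}
G_k(fh)=G_k(f)+G_k(h).
\end{equation}
By the Poincar\'e--Lelong formula there are non-zero constants $\kappa,\kappa'$ such that, for
every smooth function $p$,
\begin{equation}\label{PL}
\int_{M_f}p\,\omega^n=\kappa\, d\int p+\kappa'\int \Delta p\,\log|f|^2 .
\end{equation}
This holds for every $f\neq0$, if $M_f$ is counted with multiplicities. Since
$f\mapsto\log|f|^2$ is continuous from $S_d\setminus\{0\}$ to $L^1$, both $G_k$ and the
integrals (\ref{PL}) are continuous in $f$.

\begin{lemma}\label{crit}
Let $f\in U_d$ and consider on $S_k$ the hermitian forms
$$Q_f(t)=\int_{M_f}|t|^2\omega^n,\qquad Q'_f(t)=\dist(t,fS_{k-d})^2 .$$
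Then $kg$ is balanced if and only if $Q_f=cQ'_f$, where $c>0$ is a constant determined by
$n,d,k$. If $k<d$, this is equivalent to $G_k(f)=0$.
\end{lemma}

\begin{proof}
Since $m\geq2$ we have $H^0(M_f,\mathcal O(k))=S_k/fS_{k-d}$, and both forms are scalar
products on this space. A scalar product is determined by the function $\sum_j|t_j|^2$ of an
orthonormal basis, because this function determines the kernel
$\sum_jt_j(x)\overline{t_j(y)}$. For $Q'_f$ the function equals $1$ on $M_f$. So $T_{kg}$ is
constant if and only if the two forms are proportional. Taking traces gives
$c=\int_{M_f}\omega^n/(s_k-s_{k-d})$.

If $k<d$, the condition says that $\int_{M_f}p\,\omega^n=0$ for all $p\in W_k$. As $\Delta$ is
invertible on $W_k$, by (\ref{PL}) this means $G_k(f)=0$.
\end{proof}

We shall say {\em definable} for definable in the o-minimal structure $\R_{\rm an,exp}$. The
following facts can be found in \cite{vdm}. A definable set has finitely many connected
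components and the same dimension as its closure. A definable family of non-empty sets has a
definable selection. A definable map on a definable $C^1$ manifold is $C^1$ on a dense open
subset.

\begin{lemma}\label{reg}
The map $G_k$ is definable, and $G_k$ and $Q_f$ are real analytic functions of $f\in U_d$.
Moreover, if $f_0\neq 0$ and $\int|f_0|^{-\sigma}<\infty$ for some $\sigma>1$, then $G_k$ is
$C^1$ near $f_0$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.3]{cm}, sums of products of globally subanalytic functions and of their
logarithms are stable under integration with parameters. This applies to $\int p\log|f|^2$ for
$p\in W_k$, so $G_k$ is definable. Over $U_d$ the family $M_f$ is locally trivial in the real
analytic category. Hence $\int_{M_f}p\,\omega^n$ is analytic in $f$ for analytic $p$, and the
second claim follows from (\ref{PL}).

Finally let $1<\sigma'<\sigma$. By the Demailly--Koll\'ar theorem \cite[Theorem 0.2]{dk},
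$\int|f|^{-\sigma'}$ is bounded for $f$ near $f_0$. By Vitali's theorem, $f\mapsto h/f$ is then
continuous into $L^1$ near $f_0$, for every $h\in S_d$. For small $h$ Fubini's theorem gives
$$G_k(f+h)-G_k(f)=\int_0^1\pi_k\Big(2\operatorname{Re}\frac{h}{f+\tau h}\Big)d\tau,$$
and the last claim follows.
\end{proof}

We call a degree $d\geq 1$ {\em $N$-flexible} if $G_N(S_d\setminus\{0\})$ contains a
neighbourhood of $0$ in $W_N$. By (\ref{add}), a sum of $N$-flexible degrees is $N$-flexible.
Flexibility will be checked through the following standard consequence of Brouwer's theorem.

\begin{lemma}\label{brouwer}
Let $B\subset W_N$ be a closed ball centered at $0$, for some norm, and let $p\mapsto f_p$ be a
continuous map $B\to S_d\setminus\{0\}$. If $\int p\log|f_p|^2>0$ for all $p\in\partial B$,
then $d$ is $N$-flexible.
\end{lemma}

\begin{proof}
For small $v\in W_N$ the map $p\mapsto G_N(f_p)-v$ has positive $L^2$-product with $p$ on
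$\partial B$. So it is homotopic to the identity in $W_N\setminus\{0\}$ on $\partial B$, and it
must vanish somewhere in $B$.
\end{proof}

\section{Smooth hypersurfaces with prescribed balanced multiples}\label{secsmooth}

Lemma \ref{brouwer} gives no control on the singularities of the solutions, and no information
on the levels $k\geq d$. We solve both problems by deforming a union of three hypersurfaces.

\begin{prop}\label{smoothing}
Let $a,b$ be $(N+1)$-flexible degrees and let $d=2a+b>N$. Then there is a smooth hypersurface
of degree $d$ in $\C P^m$ with $\B_g=\{g,2g,\dots,Ng\}$.
\end{prop}

\begin{proof}
Write $G=G_{N+1}$.

\medskip\noindent
{\em Step 1: choice of a reducible solution.}
The definable set $G(U_a)$ is dense in a neighbourhood of $0$, so it has an interior point. By
Sard's theorem $dG$ is surjective at some point of $U_a$. By analyticity it is surjective on a
dense open subset $R_a\subset U_a$. Thus $G(R_a)$ is open, and dense in a neighbourhood of $0$.
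The same holds for $R_b$. Hence, for a fixed small $v\in E_{N+1}\setminus\{0\}$, the set
$$Y=\{(f_1,f_2,f_3)\in R_a\times R_a\times R_b \ | \ G(f_1)+G(f_2)+G(f_3)=v\}$$
is non-empty. It is a manifold, and its projection to any two of the three factors is a
submersion, hence an open map.

Let $f_2^*:S_{j+a}\to S_j$ be the adjoint of multiplication by $f_2$. The determinant of
$f_2^*f_1:S_j\to S_j$ is a polynomial in the real and imaginary parts of the coefficients of
$f_1,f_2$, and it is positive for $f_1=f_2\neq0$. So it is non-zero on a dense open set of
pairs. Transversality of two hypersurfaces is also an open and dense condition. By Baire's
theorem there is a point $(f_1,f_2,f_3)\in Y$ such that:
\begin{enumerate}
\item[(i)] the hypersurfaces $M_{f_1},M_{f_2},M_{f_3}$ are pairwise transversal;
\item[(ii)] $f_2^*f_1:S_j\to S_j$ is invertible for all $j\geq0$.
\end{enumerate}
Set $f_0=f_1f_2f_3$, so that $G(f_0)=v$.

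\medskip\noindent
{\em Step 2: smoothing.}
By (i), $|f_if_j|^{-\tau}$ is integrable for $i\ne j$ and $\tau<2$. H\"older's inequality,
applied to $|f_0|^{-\sigma}=\prod_{i<j}|f_if_j|^{-\sigma/2}$, shows that $|f_0|^{-\sigma}$ is
integrable for $\sigma<4/3$. So $G$ is $C^1$ near $f_0$ by Lemma \ref{reg}. Differentiating
(\ref{add}) we get
\begin{equation}\label{dG}
dG_{f_0}(t\,f_0/f_j)=dG_{f_j}(t),\qquad t\in S_{\deg f_j},\quad j=1,2,3 .
\end{equation}
In particular $dG_{f_0}$ is surjective.

We claim that the polynomials in $\ker dG_{f_0}$ have no common zero in $\C P^m$. If
$f_0(x)\neq0$, we use that $f_0\in\ker dG_{f_0}$. If $f_i(x)=0$, choose $j\neq i$ and $h\in S_d$
with $h(x)\neq0$. By (\ref{dG}) there is $t$ with $h-tf_0/f_j\in\ker dG_{f_0}$, and this
polynomial does not vanish at $x$. The claim is proved.

By compactness there is an open ball $\mathcal U\subset S_d$ centered at $f_0$ such that, for
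all $f\in\mathcal U$, $dG_f$ is surjective and $\ker dG_f$ has no common zero. Then
$Z=\{f\in\mathcal U\ |\ G(f)=v\}$ is a definable $C^1$ manifold, with $T_fZ=\ker dG_f$.

Suppose that a non-empty open subset of $Z$ is disjoint from $U_d$. On a smaller open subset we
can select a unit vector $x(f)$ which is a critical point of $f$ and is a $C^1$ function of
$f$. By Euler's identity $f(x(f))=0$. Differentiating this relation we obtain $h(x(f))=0$ for
all $h\in T_fZ$, a contradiction. So $Z\cap U_d$ is dense in $Z$. It has finitely many
connected components, hence one of them, say $Z^0$, has $f_0$ in its closure. By Lemma
\ref{reg}, $Z^0$ is a connected real analytic manifold.

For $f\in Z^0$ we have $G_N(f)=0$ and $G_{N+1}(f)\neq0$. By Lemma \ref{crit}, among the levels
$k<d$ the balanced ones are exactly $k=1,\dots,N$.

\medskip\noindent
{\em Step 3: the levels $k\geq d$.}
The form $Q'_f$ is analytic in $f\neq0$. So the set $Z_k$ of those $f\in Z^0$ for which $kg$ is
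balanced is an analytic subset of $Z^0$. Suppose that $Z_k=Z^0$. By continuity
$Q_{f_0}=cQ'_{f_0}$. For $t\in S_{k-a}$ and $t'\in S_{k-a-b}$, one of the two polynomials
$f_1t$ and $f_2f_3t'$ vanishes on each component of $M_{f_0}$. They are therefore orthogonal
for $Q_{f_0}$, and hence for $Q'_{f_0}$. If $P$ is the orthogonal projection of $S_k$ onto
$f_0S_{k-d}$, this means that
$$(f_2^*f_1t,\,f_3t')=(f_1t,\,f_2f_3t')=\big(P(f_1t),P(f_2f_3t')\big).$$
As a pairing in $(t,t')$, the left hand side has rank $s_{k-a-b}$ by (ii). The right hand side
has rank at most $s_{k-d}$, which is strictly smaller. This contradiction shows that $Z_k$ is
nowhere dense in $Z^0$. By Baire's theorem some $f\in Z^0$ lies in no $Z_k$ with $k\geq d$, and
$M_f$ is the required hypersurface.
\end{proof}

\section{The proof of Theorem \ref{main1}}\label{sec1}

In this section $C,C_1,\dots$ denote positive constants depending only on $m$. The distance on
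$\C P^m$ is $\delta(x,y)=\arccos|\langle x,y\rangle|$. A ball $B(x,r)$ with $r\leq\pi/2$ has
measure $\sin^{2m}r$. Hence a ball of radius $\rho\geq r$ contains at most $C(\rho/r)^{2m}$
points at mutual distance $\geq r$.

Let $f\in S_d$ and fix $x_0$. In the affine chart centered at $x_0$ the function
$\log|f|^2-d\log\cos^2\delta(x_0,\cdot)$ is plurisubharmonic. Therefore
\begin{equation}\label{submean}
\log|f(x_0)|^2\leq\int\big(\log|f|^2-d\log\cos^2\delta(x_0,\cdot)\big)\,\psi
\end{equation}
for every bounded $\psi\geq0$ with $\int\psi=1$ which depends only on $\delta(x_0,\cdot)$.

Denote by $\Av_\rho u(x)$ the average of $u$ over $B(x,\rho)$. The operator $\Av_\rho$ is
symmetric and commutes with $U(m+1)$, so it preserves $W_N$.

\begin{lemma}\label{average}
Let $\rho=1/(4N)$. Then $\|\Av_\rho p-p\|_1\leq\frac12\|p\|_1$ for all $p\in W_N$. Moreover,
$\Av_\rho u$ is $16mN$-Lipschitz whenever $|u|\leq1$.
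\end{lemma}

\begin{proof}
Along a geodesic $\tau\mapsto x\cos\tau+y\sin\tau$, with $x,y$ orthonormal, $p$ is a
trigonometric polynomial $\hat p$ of degree at most $2N$. Bernstein's inequality in $L^1$
\cite[Chapter X]{zy} gives
$$\int_0^{2\pi}|\hat p(\tau+\sigma)-\hat p(\tau)|\,d\tau\leq 2N\sigma\int_0^{2\pi}|\hat
p(\tau)|\,d\tau .$$
Averaging over $(x,y)$, we see that the mean of $p$ over spheres of radius $\sigma$ differs
from $p$ by at most $2N\sigma\|p\|_1$ in $L^1$. Averaging over $\sigma\leq\rho$ gives the first
claim. For the second, two balls of radius $\rho$ whose centers are at a small distance
$\epsilon$ have a symmetric difference of measure at most
$2(\sin^{2m}(\rho+\epsilon)-\sin^{2m}\rho)$. Letting $\epsilon\to0$ we get the Lipschitz
constant $4m\cot\rho\leq16mN$.
\end{proof}

The next lemma realizes any slowly varying function as $\log|f|^2$, with an error independent
of the size of the function.

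\begin{lemma}\label{peak}
There are constants $R,C_1$, depending only on $m$, with the following property. Let
$r=R/\sqrt d\leq1$, let $\{x_j\}$ be a maximal set of points at mutual distance $\geq r$, and
let $\phi$ be a real $(1/r)$-Lipschitz function on $\C P^m$. Then the polynomial
$$f^\phi(x)=\sum_j e^{\phi(x_j)/2}\langle x,x_j\rangle^d$$
is not zero, and $\big\|\Av_\rho(\log|f^\phi|^2-\phi)\big\|_\infty\leq C_1$ whenever
$r\leq\rho\leq1$.
\end{lemma}

\begin{proof}
Since $\cos\delta\leq e^{-\delta^2/2}$, the terms with $ir\leq\delta(x,x_j)<(i+1)r$ contribute
to $|f^\phi(x)|$ at most
$$e^{\phi(x)/2}\cdot C(i+1)^{2m}e^{(i+1)/2-i^2R^2/2}.$$
Fix $R$ so that the sum of these bounds over $i\geq1$ is at most $\frac12e^{\phi(x)/2}$. Then
$w=\log|f^\phi|^2-\phi$ satisfies $w\leq C$ everywhere. At $x=x_j$ the only term with $i=0$ is
$e^{\phi(x_j)/2}$, so $w(x_j)\geq-\log4$.

Let $B_j=B(x_j,r)$. On $B_j$ we have $-d\log\cos^2\delta(x_j,\cdot)\leq 2R^2$, and $\phi$
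differs from $\phi(x_j)$ by at most $1$. By (\ref{submean}) the average of $w$ over $B_j$ is at
least $-\log4-2R^2-1$. Together with the upper bound this gives $\int_{B_j}|w|\leq Cr^{2m}$.
By maximality the balls $B_j$ cover $\C P^m$, so every ball of radius $\rho$ is covered by at
most $C(\rho/r)^{2m}$ of them. The lemma follows.
\end{proof}

\begin{prop}\label{flex1}
There is a constant $C_2$ such that every $d\geq C_2N^2$ is $N$-flexible.
\end{prop}

\begin{proof}
Put $A=4C_1+2$ and $C_2=(16mAR)^2$. Let $\rho=1/(4N)$ and $\Av=\Av_\rho$. If $d\geq C_2N^2$,
then $16mAN\leq1/r$, and in particular $r\leq\rho$. For $p\in W_N$ with $\|p\|_1\leq1$ define
$$\phi_p=A\,\|p\|_1\,\Av(\sign p).$$
By Lemma \ref{average} this function is $(1/r)$-Lipschitz. It depends continuously on $p$ in
the uniform norm, because the zero set of a non-zero $p$ has measure zero. So $f_p=f^{\phi_p}$
is a continuous family of non-zero polynomials.

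Assume that $\|p\|_1=1$. By Lemma \ref{average},
$$\int p\,\phi_p=A\int(\Av p)\sign p\geq A/2 .$$
By the same lemma $\Av$ is invertible on $W_N$, and $p=\Av q$ with $\|q\|_1\leq2$. Hence Lemma
\ref{peak} gives
$$\Big|\int p\,(\log|f_p|^2-\phi_p)\Big|=\Big|\int q\,\Av(\log|f_p|^2-\phi_p)\Big|\leq2C_1 .$$
Thus $\int p\log|f_p|^2\geq1$, and Lemma \ref{brouwer} applies.
\end{proof}

For the converse we need to know that the maximum of $\log|f|^2$ is never close to its mean.

\begin{lemma}\label{gap}
If $d\geq1$ and $f\in S_d\setminus\{0\}$, then $\max\log|f|^2-\int\log|f|^2\geq1/9$.
\end{lemma}

\begin{proof}
Let $u=\max\log|f|^2-\log|f|^2\geq0$. Since $\mu$ is the average of the invariant probability
measures of the projective lines, it suffices to bound the mean of $u$ on a line not contained
in $M_f$. For a point $x$ of the line, let $z$ be the standard affine coordinate centered at
$x$, and let $\nu(x)$ be the number of zeros of $f$ with $|z|\leq 1/(e\sqrt d)$. Jensen's
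formula on the disc $|z|\leq1/\sqrt d$ gives
$$u(x)\geq2\nu(x)-d\log(1+1/d)\geq2\nu(x)-1 .$$
As $u\geq0$ and $\nu$ takes integer values, $u\geq\nu$. The mean of $\nu$ on the line is
$d/(1+e^2d)\geq1/9$.
\end{proof}

We can now prove Theorem \ref{main1}.

\begin{proof}[Proof of Theorem \ref{main1}]
(1) Put $a=\lfloor d/3\rfloor$ and $b=d-2a\geq a$. If $C_n$ is large enough, then $d>N$ and
$a\geq C_2(N+1)^2$. We conclude by Propositions \ref{flex1} and \ref{smoothing}.

(2) Let $M=M_f$. By Lemma \ref{crit} we have $G_N(f)=0$. Hence $G_k(f)=0$, and $kg$ is
balanced, for all $k\leq N$. Normalize $f$ by $\int\log|f|^2=0$, so that $\log|f|^2$ is
orthogonal to $E_0\oplus\dots\oplus E_N$.

We use a test function familiar from the estimates for the covering radius of designs
\cite{fl}. Let $x_0$ be a maximum point of $|f|$ and put $\tau=|\langle\cdot,x_0\rangle|^2$. The
distribution of $\tau$ is $m(1-\tau)^{m-1}d\tau$ on $[0,1]$. Let $l=\lfloor(N+1)/2\rfloor$ and
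let $q\neq0$ be a real polynomial of degree less than $l$. Then $\tau q(\tau)^2$ belongs to
$E_0\oplus\dots\oplus E_N$. Apply (\ref{submean}) with $\psi$ proportional to this function.
Since $-\log\tau\leq(1-\tau)/\tau$, Lemma \ref{gap} yields
$$\frac19\leq\log|f(x_0)|^2\leq d\;\frac{\int(1-\tau)q(\tau)^2}{\int\tau q(\tau)^2}.$$
By Gauss quadrature, the maximum of $\int\tau q^2/\int q^2$ is the largest zero $\tau_l$ of the
Jacobi polynomial of degree $l$ for the weight $(1-\tau)^{m-1}$. One has
$\tau_l\geq\tau_1=1/(m+1)$, and $1-\tau_l\leq Cl^{-2}$ by \cite[Theorem 8.1.2]{sze}. Therefore
$d\geq\tau_l/(9(1-\tau_l))\geq c_nN^2$.
\end{proof}

\begin{remar}\rm
The hypothesis $d>N$ in part (2) cannot simply be dropped, since on a hyperplane all multiples
of $g$ are balanced. We do not know whether a hypersurface of degree $d\geq3$ can have a
balanced multiple $kg$ with $k\geq d$.
\end{remar}

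\section{Fano and Calabi--Yau hypersurfaces}\label{sec2}

The constant $C_2$ of Proposition \ref{flex1} grows with the dimension, so that result gives no
hypersurface with $c_1\geq0$. Here we replace peak sections by a random polynomial. In this
section $C$ denotes an absolute constant, and we assume that $N\leq d\leq m$. We write
$$s=s_d,\qquad D=s_N .$$
Thus $D\geq\max(2^N,m+1)$ and $\dim W_N\leq D^2$. The reproducing kernel of $W_N$ equals
$\dim W_N$ on the diagonal, whence $\|p\|_\infty\leq D\|p\|_2$ on $W_N$.

The {\em kernel} of an operator $A$ on $S_d$ is $\sum_i(At_i)(x)\overline{t_i(y)}$, where
$\{t_i\}$ is an orthonormal basis.

\begin{lemma}\label{symbol}
There is a linear map $p\mapsto A_p$ from $W_N$ to the hermitian operators on $S_d$ such that
$\|A_p\|\leq D^3\|p\|_\infty$ and the kernel of $A_p$ restricts to $p$ on the diagonal.
\end{lemma}

\begin{proof}
Let $a(x,y)$ be the hermitian kernel on $S_N$ with $a(x,x)=p(x)|x|^{2N}$. It is the coefficient
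of $e^{iN\theta}$ in $a(e^{i\theta}x+y,e^{i\theta}x+y)$, so $|a(x,y)|\leq4^N\|p\|_\infty$ for
unit vectors $x,y$. The Hilbert--Schmidt norm of the corresponding operator is
$D(\iint|a|^2)^{1/2}$, which is at most $\alpha=D^3\|p\|_\infty$. Hence the two kernels
$\alpha\langle x,y\rangle^N\pm a(x,y)$ are positive semidefinite, and they remain so after
multiplication by $\langle x,y\rangle^{d-N}$. The operator $A_p$ with kernel
$a(x,y)\langle x,y\rangle^{d-N}$ therefore satisfies $-\alpha\leq A_p\leq\alpha$.
\end{proof}

We write $\log^-u=\max(0,-\log u)$.

\begin{lemma}\label{logL2}
If $f\in S_d$ and $\max|f|\geq1/2$, then $\big\|\log^-|f|^2\big\|_2\leq C\sqrt m\,d$.
\end{lemma}

\begin{proof}
Let $|f(x_0)|\geq1/2$. On a projective line through $x_0$ we have
$|f(x)|=\gamma\prod_{i=1}^d|\langle x,y_i\rangle|$, where the $y_i$ are points of the line and
$\gamma\geq1/2$. Each function $\log|\langle\cdot,y_i\rangle|^2$ has $L^2$-norm $\sqrt2$ for
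the invariant probability measure of the line. So $\log^-|f|^2$ has norm at most $Cd$ on the
line. Now $\mu$ is the average, over the lines through $x_0$, of these measures multiplied by
$m(1-|\langle\cdot,x_0\rangle|^2)^{m-1}$, and this factor is at most $m$.
\end{proof}

\begin{prop}\label{flex2}
There is an absolute integer $\lambda$ such that $d$ is $N$-flexible whenever
$\lambda N\leq d\leq m$.
\end{prop}

\begin{proof}
Put $\theta=d/N\geq\lambda$. We have $s\geq(1+m/d)^d$ and
$$D\leq\big(e(1+m/N)\big)^N\leq\big(e\theta(1+m/d)\big)^N .$$
Since $1+m/d\geq2$, it follows that
$\log s/\log D\geq\theta\log2/(1+\log2\theta)$. Also $D>\lambda$. Choosing $\lambda$ large, we
may thus assume that $s\geq D^{100}$ and that $D$ exceeds any given absolute constant.

Let $B=\{p\in W_N\ |\ \|p\|_\infty\leq\frac12D^{-3}\}$, so that $\|A_p\|\leq1/2$ on $B$. Let
$\xi$ be a standard complex Gaussian vector in $S_d$, and define
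$$f_p=(1+A_p)^{1/2}\xi\in S_d,\qquad h_p=(1+p)^{-1/2}f_p .$$
By Lemma \ref{symbol}, $f_p(x)$ has variance $1+p(x)$. So $h_p(x)$ is a standard complex
Gaussian variable, for every $p\in B$ and every unit vector $x$. For $p\in\partial B$,
$$\int p\log(1+p)\geq\tfrac12\|p\|_2^2\geq\tfrac18D^{-8}.$$
By Lemma \ref{brouwer} it is enough to find one $\xi\neq0$ such that
\begin{equation}\label{goal}
\Big|\int p\log|h_p|^2\Big|<\tfrac18D^{-8}\qquad\mbox{for all }p\in B .
\end{equation}

Set $\eta=D^{-24}$. Let $\chi:[0,\infty)\to[0,1]$ be a $(1/\eta)$-Lipschitz function equal to
$1$ on $[0,\sqrt\eta]$ and to $0$ on $[2\sqrt\eta,\infty)$. Consider the random variables
$$X_p=\int p\log(|h_p|^2+\eta^2),\qquad Y_p=\int\chi(|h_p|).$$
Since the law of $h_p(x)$ does not depend on $x$ and $\int p=0$, we have $\mathbb EX_p=0$.
Moreover $\mathbb EY_p\leq4\eta$. The function $z\mapsto\log(|z|^2+\eta^2)$ is
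$(1/\eta)$-Lipschitz, and the linear map $\xi\mapsto h_p$ has norm at most $2/\sqrt s$ as a map
into $L^2$ of the unit sphere. Hence $X_p$ and $Y_p$ are $2/(\eta\sqrt s)$-Lipschitz functions
of $\xi$. By Gaussian concentration \cite{le}, each of them differs from its mean by more than
$\eta$ with probability at most $2\exp(-\eta^4s/8)\leq2\exp(-D^4/8)$.

Take an $\eta^3$-net of $B$ for the uniform norm, with at most $(3/\eta^3)^{D^2}$ elements. For
large $D$ the union bound and Chebyshev's inequality provide a vector $\xi$ such that
$s/2\leq(\xi,\xi)\leq2s$, and such that $|X_p|\leq\eta$ and $Y_p\leq5\eta$ for all $p$ in the
net. We fix this $\xi$.

The power series of $(1+A)^{1/2}$ shows that this map is $1$-Lipschitz on the operators with
$\|A\|\leq1/2$. So $\|h_p-h_{p'}\|_2\leq CD^3\|p-p'\|_\infty$ and $\|h_p\|_2\leq C$. It follows
that $X_p$ and $Y_p$ are Lipschitz in $p$, with constant at most $CD^3/\eta\leq\eta^{-2}$. Thus
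$$|X_p|\leq2\eta,\qquad Y_p\leq6\eta\qquad\mbox{for all }p\in B .$$

It remains to remove the truncation. The difference
$\log(|h_p|^2+\eta^2)-\log|h_p|^2$ is non-negative, and it is at most $\eta$ where
$|h_p|\geq\sqrt\eta$. The remaining set has measure at most $Y_p$, and on it the difference is
at most $\log4+\log^-|f_p|^2$. Since $\int|f_p|^2\geq(\xi,\xi)/(2s)\geq1/4$, Lemma \ref{logL2}
applies to $f_p$. By the Cauchy--Schwarz inequality, and because $d\leq m<D$,
$$\Big|\int p\log|h_p|^2\Big|\leq3\eta+C\sqrt{6\eta}\,\sqrt m\,d\leq CD^{-21/2}.$$
This gives (\ref{goal}) for large $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $d_0=\lambda(N+1)$ and assume that $\min(n,d)\geq6\lambda N\geq3d_0$. By Proposition
\ref{flex2} all the degrees in $[d_0,2d_0]$ are $(N+1)$-flexible. Every integer $\geq d_0$ is a
sum of such degrees, so it is $(N+1)$-flexible as well. Now apply Proposition \ref{smoothing}
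with $a=\lfloor d/3\rfloor$ and $b=d-2a$. The resulting hypersurface has Picard number one by
the Lefschetz theorem. It is Fano for $d\leq n+1$ and Calabi--Yau for $d=n+2$.
\end{proof}

\section{Polarizations of constant scalar curvature}\label{sec3}

For a \K\ metric $h$ in $c_1(L)$ the TYZ expansion \cite{ze,lu} reads
$$T_{kh}\sim k^n\big(1+a_1(h)k^{-1}+a_2(h)k^{-2}+\cdots\big).$$
Here $a_1$ is half the scalar curvature, and each $a_j$ is a polynomial in the curvature and
its covariant derivatives. The expansion holds in every $C^r$ norm, uniformly for $h$ in a set
which is compact in the $C^\infty$ topology \cite{dlm}. We denote by $b_j(h)$ the difference
between $a_j(h)$ and its mean value with respect to $h$.

We shall use Donaldson's theorem \cite{do}: if $\Aut(M,L)/\C^*$ is discrete and $g$ is a cscK
metric in $c_1(L)$, then for all large $k$ there is a unique metric $h_k$ in $c_1(L)$ such that
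$kh_k$ is balanced, and $h_k\to g$ in $C^\infty$.

\begin{lemma}\label{rate}
In this situation, suppose that $q\geq2$ is the smallest index with $b_q(g)\not\equiv0$. Then
$b_1(h_k)=-k^{1-q}b_q(g)+O(k^{-q})$.
\end{lemma}

\begin{proof}
All estimates are meant in every H\"older norm. Since $T_{kh_k}$ is constant,
\begin{equation}\label{bal}
b_1(h_k)=-\sum_{j=2}^qk^{1-j}b_j(h_k)+O(k^{-q}).
\end{equation}
The linearization of $b_1$ at $g$, acting on \K\ potentials, is a multiple of the Lichnerowicz
operator. Its kernel consists of the constants, because $\Aut(M,L)/\C^*$ is discrete. As
$h_k\to g$ smoothly, Schauder estimates show that $b_1(h_k)=O(k^{-i})$ implies
$h_k-g=O(k^{-i})$.

Assume that $h_k-g=O(k^{-i})$ for some integer $0\leq i<q-1$. This is true for $i=0$. Then
$b_j(h_k)=O(k^{-i})$ for $2\leq j<q$, and (\ref{bal}) gives $b_1(h_k)=O(k^{-i-1})$. By
induction $h_k-g=O(k^{1-q})$. Substituting this in (\ref{bal}) we obtain the lemma.
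\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\beta=\|b_q(g)\|_\infty>0$. By Lemma \ref{rate},
$$\big(\beta/\|b_1(h_k)\|_\infty\big)^{1/(q-1)}=k+O(1).$$
So there are integers $k_0,k_1$ such that $h_k$ is defined for $k\geq k_0$, and such that
$h_k=h_{k'}$ with $k,k'\geq k_0$ implies $|k-k'|\leq k_1$.

Let $g_B\in\B(L)$ be polarized by $L^k$ and put $h=g_B/k$. If $jg_B$ is balanced and
$jk\geq k_0$, then $h=h_{jk}$ by uniqueness. All such levels $jk$ thus lie in an interval of
length $k_1$, and $\sharp\B_{g_B}\leq k_0+k_1$. If $k>\max(k_0,k_1)$, then $k$ is one of these
levels and no other multiple of $k$ can lie in the same interval. Hence $\B_{g_B}=\{g_B\}$.
\end{proof}

\begin{remar}\rm
For a flag manifold all the TYZ coefficients are constant and the conclusion of Theorem
\ref{main3} fails. Our argument leaves open the existence of a bound on $\B(L)$ for the other
cscK metrics with constant coefficients, and for polarizations without cscK metrics.
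\end{remar}

\end{document}
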